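\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Elementary regularity estimates on harmonic eigenmaps]{An elementary proof of the dimension-free regularity estimates on harmonic eigenmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrides proved that a harmonic map from the disk into an ellipsoid satisfies a gradient estimate with universal constants, provided that the unit normal along the map has small energy. We give a short proof with explicit constants. It rests on the orthogonality between the Laplacian of the map and its first derivatives, and on Wirtinger's inequality on circles. It needs no gauge and no Lorentz space. We also give a short proof of his $\eps$-regularity theorem for Steklov harmonic eigenmaps.
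\end{abstract}

\maketitle

Let $\D\subset\R^2=\CC$ be the unit disk and let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$ with $\lambda_i>0$. A \textit{Laplace harmonic eigenmap} is a critical point of the Dirichlet energy among maps $\Phi=(\phi_1,\dots,\phi_m)$ from $\D$ into the ellipsoid
$$ \mathcal{E}_\Lambda=\{X\in\R^m \,;\, \Lambda X\cdot X=1\}. $$
With the convention $\Delta=-\partial_x^2-\partial_y^2$, this means that $\Phi\in W^{1,2}_{loc}(\D,\mathcal{E}_\Lambda)$ is a weak solution of
\begin{equation}\label{eq:harm}
\Delta\Phi=\beta\Lambda\Phi \quad\text{where}\quad \beta=\frac{\sum_i\lambda_i|\nabla\phi_i|^2}{|\Lambda\Phi|^2}.
\end{equation}
Such maps describe the metrics that are critical, in their conformal class, for combinations of Laplace eigenvalues \cite{pt}. In the variational constructions of these metrics \cite{KS,kkms,petvar}, no bound on $m$ is available in advance. One therefore needs estimates on $\Phi$ that are uniform in $m$ and, if possible, in $\Lambda$.

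The main theorem of \cite{petrides} provides such estimates under a smallness assumption on the unit normal $\nu=\Lambda\Phi/|\Lambda\Phi|$. We prove it in the following form.

\begin{theo}\label{theo:main}
Let $m$ and $\Lambda$ be arbitrary and let $\Phi:\D\to\mathcal{E}_\Lambda$ be a Laplace harmonic eigenmap such that
$$ \eps:=\int_\D|\nabla\nu|^2<\pi. $$
Then
\begin{equation}\label{eq:main1}
\forall z\in\D,\quad (1-|z|^2)^2|\nabla\Phi(z)|^2\leq\frac{4}{\pi-\eps}\int_\D|\nabla\Phi|^2
\end{equation}
and
\begin{equation}\label{eq:main2}
\int_\D(1-|z|^2)^2|\Delta\Phi|^2\leq\frac{4}{\pi-\eps}\int_\D|\nabla\Phi|^2\int_\D|\nabla\nu|^2.
\end{equation}
\end{theo}

Since $1-|z|\leq1-|z|^2$, both conclusions of \cite[Theorem 0.3]{petrides} follow, with $\eps_0=1$ and $C=2$.

The proof in \cite{petrides} follows the theory of H\'elein and Rivi\`ere \cite{helein,riviere}, with attention to the dimension at each step. It takes a Coulomb gauge from \cite{schikorra}, estimates the new connection in the Lorentz space $L^{2,1}$, and solves a matrix $\bar\partial$-equation in a norm adapted to large $m$. A closely related argument in fixed dimension is in \cite{sharp}. For round spheres, there are proofs of H\"older continuity that use only classical linear estimates \cite{cwy,difratta}, but they exploit the conservation laws of the sphere.

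Our starting point is that $\Delta\Phi$ is orthogonal to $\Phi_x$ and $\Phi_y$. Because of this, the right-hand side of Bochner's formula is already a sum of Jacobians, before any change of gauge:
$$ \tfrac12\Delta|\nabla\Phi|^2=|\Delta\Phi|^2-|\nabla^2\Phi|^2=2\sum_i\det\nabla^2\phi_i. $$
Wente's inequality \cite{wente} then suggests that $\Vert\nabla\Phi\Vert_{L^\infty}$ is controlled by $\Vert\Delta\Phi\Vert_{L^2}$, up to lower order terms. The latter norm is at most $\Vert\nabla\nu\Vert_{L^2}\Vert\nabla\Phi\Vert_{L^\infty}$ and can be absorbed. We carry this out by one direct computation, which is modeled on the proof of Wente's inequality in polar coordinates \cite{bc} (see also \cite{topping}). Jacobian structures were used in a similar spirit in \cite{ms} to bound the conformal factor of an immersion.

\medskip

The paper has two parts. In the first one, we prove Theorem \ref{theo:main}. Sections \ref{sec:CR} and \ref{sec:proof} contain the whole proof for smooth maps. Weak solutions are smooth by H\'elein's theorem \cite{helein}, but the proof of that theorem uses a Coulomb frame. In order not to rely on it, we recover smoothness from our estimate in Section \ref{sec:weak}. The second part is not needed for Theorem \ref{theo:main}. It gives short proofs of the two other $\eps$-regularity theorems of \cite{petrides}, which concern ellipsoids of bounded elongation.

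\section{Regularity estimates under a smallness assumption on the unit normal}

For $a,b\in\CC^m$, we write $a\cdot b=\sum_ia_ib_i$ for the bilinear product, $\langle a,b\rangle=\operatorname{Re}(\bar a\cdot b)$ for the Euclidean product and $|a|$ for the Euclidean norm. Subscripts $x,y,r,\theta$ denote derivatives in Cartesian and polar coordinates, and $f_{\bar z}=\frac12(f_x+if_y)$.

\subsection{Case of a general Cauchy--Riemann inequality}\label{sec:CR}

\begin{prop}\label{prop:key}
Let $f\in\mathcal{C}^\infty(\D,\CC^m)$ and $V\in L^2(\D,\R_+)$ be such that
$$ \bar f\cdot f_{\bar z}=0,\qquad 2|f_{\bar z}|\leq V|f|\qquad\text{and}\qquad\eps:=\int_\D V^2<\pi. $$
Then
$$ \forall z\in\D,\quad(1-|z|^2)^2|f(z)|^2\leq\frac{4}{\pi-\eps}\int_\D|f|^2. $$
\end{prop}

\begin{proof}
We may assume that $f$ is smooth on $\overline{\D}$: otherwise, apply the result to $\rho f(\rho z)$ and $\rho V(\rho z)$ and let $\rho\nearrow1$. We set $w=1-|z|^2$.

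\medskip

\noindent\textbf{Step 1:} Using only $\bar f\cdot f_{\bar z}=0$, we prove that
\begin{equation}\label{eq:center}
\pi|f(0)|^2\leq4\int_\D|f|^2+4\int_\D w^2|f_{\bar z}|^2.
\end{equation}
Let $L=\partial_r+\frac ir\partial_\theta=2e^{-i\theta}\partial_{\bar z}$ and $g=wf$. We have $Lg=wLf-2rf$ and $\langle f,Lf\rangle=0$, so that
\begin{equation}\label{eq:Lg}
\langle g,Lg\rangle=-2rw|f|^2\qquad\text{and}\qquad|Lg|^2=4w^2|f_{\bar z}|^2+4r^2|f|^2.
\end{equation}
Since $g=0$ on $\partial\D$, integrating $\partial_r|g|^2$ along the rays and writing $g_r=Lg-\frac irg_\theta$ gives
\begin{equation}\label{eq:rays}
\pi|f(0)|^2=-\int_\D\frac{\langle g,g_r\rangle}{r}=2\int_\D w|f|^2+\int_\D\frac{\langle g,ig_\theta\rangle}{r^2}.
\end{equation}
Let $c(r)$ be the mean value of $g$ on the circle of radius $r$. By the Cauchy--Schwarz inequality and Wirtinger's inequality $\int_0^{2\pi}|g-c(r)|^2d\theta\leq\int_0^{2\pi}|g_\theta|^2d\theta$,
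$$ \int_0^{2\pi}\langle g,ig_\theta\rangle\,d\theta=\int_0^{2\pi}\langle g-c(r),ig_\theta\rangle\,d\theta\leq\int_0^{2\pi}|g_\theta|^2d\theta. $$
Hence the last integral in \eqref{eq:rays} is at most $\int_\D|\nabla g|^2$. This equals $\int_\D|Lg|^2$, because $g=0$ on $\partial\D$ and
$$ |Lg|^2-|\nabla g|^2=2\langle g_x,ig_y\rangle=\partial_x\langle g,ig_y\rangle-\partial_y\langle g,ig_x\rangle. $$
Now \eqref{eq:center} follows from \eqref{eq:Lg}, \eqref{eq:rays} and $2w+4r^2\leq4$.

\medskip

\noindent\textbf{Step 2: conclusion.} For $p\in\D$, we let $\tau(z)=\frac{z+p}{1+\bar pz}$ and $F=\tau'\,(f\circ\tau)$. Then $F_{\bar z}=|\tau'|^2\,(f_{\bar z}\circ\tau)$, so that Step 1 applies to $F$. Since $w|\tau'|=w\circ\tau$, a change of variables shows that the right-hand side of \eqref{eq:center} is the same for $F$ as for $f$, while $F(0)=w(p)f(p)$. Therefore the finite number $M=\sup_\D w^2|f|^2$ satisfies
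$$ \pi M\leq4\int_\D|f|^2+4\int_\D w^2|f_{\bar z}|^2\leq4\int_\D|f|^2+\eps M, $$
which is the expected estimate.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We set $f=\Phi_x-i\Phi_y$. Then
$$ |f|=|\nabla\Phi|,\qquad2f_{\bar z}=-\Delta\Phi\qquad\text{and}\qquad2|\nu_{\bar z}|=|\nabla\nu|. $$
Differentiating $\Lambda\Phi\cdot\Phi=1$ gives $\nu\cdot f=0$, and consequently $2\nu_{\bar z}\cdot f=\Lambda\bar f\cdot f/|\Lambda\Phi|=\beta|\Lambda\Phi|$. Thus \eqref{eq:harm} yields, for weak as well as for smooth solutions,
\begin{equation}\label{eq:f}
\nu\cdot f=0\qquad\text{and}\qquad f_{\bar z}=-(\nu_{\bar z}\cdot f)\,\nu.
\end{equation}
Since $\nu$ is a real unit vector, \eqref{eq:f} implies
\begin{equation}\label{eq:hyp}
\bar f\cdot f_{\bar z}=0\qquad\text{and}\qquad2|f_{\bar z}|\leq|\nabla\nu|\,|f|.
\end{equation}
The map $\Phi$ is smooth (see Proposition \ref{prop:weak}), so Proposition \ref{prop:key} with $V=|\nabla\nu|$ gives \eqref{eq:main1}. The inequality in \eqref{eq:hyp} reads $|\Delta\Phi|\leq|\nabla\nu||\nabla\Phi|$. Multiplying \eqref{eq:main1} by $|\nabla\nu|^2$ and integrating, we obtain \eqref{eq:main2}. \qed

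\begin{rem}
The argument applies to smooth harmonic maps into a submanifold of $\R^m$ of any codimension. If $P(z)$ is the orthogonal projection onto the tangent space at $\Phi(z)$, then $Pf=f$ and $Pf_{\bar z}=0$. Hence $\bar f\cdot f_{\bar z}=0$ and $f_{\bar z}=P_{\bar z}f$, and we can take $V=|\nabla P|$.
\end{rem}

\subsection{Smoothness of weak harmonic eigenmaps}\label{sec:weak}

\begin{prop}[a special case of H\'elein's theorem]\label{prop:weak}
Every weak solution $\Phi\in W^{1,2}_{loc}(\D,\mathcal{E}_\Lambda)$ of \eqref{eq:harm} is smooth.
\end{prop}

This statement is qualitative, so the constants in its proof may depend on $m$. As in \cite{helein,sharp}, we compare $f$ with a bounded matrix solution of the same linear system. Here the bound on that solution comes from Proposition \ref{prop:key}.

\begin{proof}
It suffices to prove that $f=\Phi_x-i\Phi_y$ is locally bounded. Indeed, $\Delta\Phi$ is then locally bounded, so $\Phi\in\mathcal{C}^{1,\gamma}_{loc}$ for $\gamma<1$, and Schauder theory applies to \eqref{eq:harm}. After a translation and a dilation, we only have to bound $f$ near $0$ when $\Phi$ is defined in a neighborhood of $\overline{\D}$ and $\delta=\Vert\nabla\nu\Vert_{L^2(\D)}$ is as small as we wish. By \eqref{eq:f}, both $f$ and $\nu$ solve
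\begin{equation}\label{eq:lin}
g_{\bar z}=\omega g\qquad\text{where}\qquad\omega=\nu_{\bar z}\,\nu^T-\nu\,\nu_{\bar z}^T.
\end{equation}
Since $\omega^T=-\omega$, \textit{the product $g\cdot\tilde g$ of two solutions $g\in L^\infty_{loc}$ and $\tilde g\in L^2_{loc}$ is holomorphic}. The Leibniz rule is justified here by mollifying $g$, because $g_{\bar z}\in L^2_{loc}$ and $\tilde g_{\bar z}\in L^1_{loc}$.

The Cauchy transform $Th=\frac1{\pi z}*(h\mathbf{1}_\D)$ satisfies $(Th)_{\bar z}=h$ in $\D$. It is bounded from $L^{4/3}(\D)$ to $L^4(\D)$ by the Hardy--Littlewood--Sobolev inequality. Hence $G\mapsto T(\omega G)$ has norm at most $C\delta$ on $L^4(\D,\mathcal{M}_m(\CC))$. A Neumann series gives a solution of $G=I_m+T(\omega G)$ with $\Vert G-I_m\Vert_{L^4}\leq C\delta$, which depends continuously on $\omega\in L^2$. The columns of $G$ solve \eqref{eq:lin}.

We claim that $G\in L^\infty_{loc}(\D)$. Following \cite{su}, we let $\mu_j$ be the mollification of $\nu$ at scale $1/j$. By Poincar\'e's inequality, $0\leq1-|\mu_j(z)|\leq C\Vert\nabla\nu\Vert_{L^2(\D_{1/j}(z))}$, which tends to $0$ uniformly on $\overline\D$. Thus the smooth maps $\nu_j=\mu_j/|\mu_j|$ converge to $\nu$ almost everywhere and in $W^{1,2}(\D)$. The associated matrices satisfy $\omega_j\to\omega$ in $L^2$ and $G_j\to G$ in $L^4$. Let $g$ be a column of $G_j$. It is smooth in $\D$, since it solves the elliptic system $g_{\bar z}=\omega_jg$ with smooth coefficients. The function $h=\nu_j\cdot g$ is holomorphic, so $g-h\nu_j$ solves the same system. Being orthogonal to $\nu_j$, it satisfies \eqref{eq:f}, hence \eqref{eq:hyp}, with $\nu_j$ in place of $\nu$. We apply Proposition \ref{prop:key} to $h$ with $V=0$ and to $g-h\nu_j$ with $V=|\nabla\nu_j|$. Since $|g|^2=|h|^2+|g-h\nu_j|^2$ and $\int_\D|\nabla\nu_j|^2\leq1$ for large $j$, we get
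$$ (1-|z|^2)^2|g(z)|^2\leq2\int_\D|g|^2. $$
The claim follows by letting $j\to+\infty$.

Consequently, $G^Tf$ and $G^TG$ are holomorphic. Since $\Vert G^TG-I_m\Vert_{L^2}\leq C\delta$, the mean value property shows that $G^TG$ is invertible near $0$ if $\delta$ is small. Then $f=G\,(G^TG)^{-1}\,(G^Tf)$ is bounded near $0$.
\end{proof}

\section{Regularity estimates for target ellipsoids of bounded elongation}

In this section, the parameters of the ellipsoid lie in $[\alpha^{-1},\alpha]$ for some $\alpha>1$, and the smallness assumption bears on the Dirichlet energy. We recover \cite[Theorems 1.1 and 1.2]{petrides} with explicit constants.

\subsection{Laplace harmonic eigenmaps}

\begin{theo}
Let $\Phi:\D\to\mathcal{E}_\Lambda$ be a Laplace harmonic eigenmap, where $\alpha^{-1}\leq\lambda_i\leq\alpha$ for all $i$. Then
$$ \int_\D|\nabla\Phi|^2\leq\alpha^{-3}\ \Rightarrow\ \forall z\in\D,\ |\nabla\Phi(z)|^2\leq2\,\frac{\int_\D|\nabla\Phi|^2}{(1-|z|)^2}. $$
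\end{theo}

\begin{proof}
We have $|\Lambda\Phi|^2\geq\alpha^{-1}$, so that $|\nabla\nu|^2\leq|\Lambda\nabla\Phi|^2/|\Lambda\Phi|^2\leq\alpha^3|\nabla\Phi|^2$. Theorem \ref{theo:main} applies with $\eps\leq1$.
\end{proof}

\subsection{Steklov harmonic eigenmaps}

Let $\D_+=\D\cap\{y>0\}$, $\Gamma=\D\cap\{y=0\}$ and $\sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_m)$. A \textit{Steklov harmonic eigenmap} is a map $\Phi:\D_+\cup\Gamma\to\R^m$ such that
$$ \Delta\Phi=0\text{ in }\D_+,\qquad\Phi\in\mathcal{E}_\sigma\ \text{ and }\ \Phi_y\in\R\,\sigma\Phi\ \text{ on }\Gamma. $$
As in \cite[Section 1]{petrides}, these maps are taken to be smooth up to $\Gamma$.

\begin{theo}
Let $\Phi$ be a Steklov harmonic eigenmap, where $\alpha^{-1}\leq\sigma_i\leq\alpha$ for all $i$. Then
$$ \int_{\D_+}|\nabla\Phi|^2<2^{-12}\alpha^{-3}\ \Rightarrow\ \forall z\in\D_+\cup\Gamma,\ |\nabla\Phi(z)|^2\leq16\,\frac{\int_{\D_+}|\nabla\Phi|^2}{(1-|z|)^2}. $$
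\end{theo}

In \cite{scheven,LP,petrides}, the map $\Phi$ is extended across $\Gamma$ by a nonlinear involution of the target. We extend its derivative instead, for which a linear Schwarz reflection is enough. We conclude with the classical choice of a weighted maximum point \cite{schoen}.

\begin{proof}
After a dilation, we may assume that $\Phi$ is smooth on $\overline{\D_+}$. We set $E=\int_{\D_+}|\nabla\Phi|^2$ and we let $u$ be the extension of $|\nabla\Phi|$ to $\D$ that is even in $y$.

\medskip

\noindent\textbf{Step 1: reflection.} The map $f=\Phi_x-i\Phi_y$ is holomorphic in $\D_+$. Let $N$ be the nearest point projection of $\sqrt\alpha\,\sigma\Phi$ onto the closed unit ball of $\R^m$. This projection is $1$-Lipschitz, so $|\nabla N|\leq\alpha^{3/2}u$. The matrix $R=I_m-2NN^T$ has operator norm at most $1$. On $\Gamma$, we have $\alpha|\sigma\Phi|^2\geq1$, so $N$ is the unit normal to $\mathcal{E}_\sigma$. There, $R\Phi_x=\Phi_x$ and $R\Phi_y=-\Phi_y$, that is $\overline{Rf}=f$. Hence
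$$ F(z)=\begin{cases}f(z)&\text{if }y\geq0,\\ \overline{(Rf)(\bar z)}&\text{if }y\leq0\end{cases} $$
is Lipschitz on $\D$. Since $|(Rf)_{\bar z}|=|R_{\bar z}f|\leq2|\nabla N||f|$ almost everywhere in $\D_+$, we have
$$ |F|\leq u\qquad\text{and}\qquad|F_{\bar z}|\leq2\alpha^{3/2}u^2. $$

\medskip

\noindent\textbf{Step 2: conclusion.} Let $p\in\D_+\cup\Gamma$ and $0<s<r<1-|p|$. The Cauchy--Pompeiu formula gives
$$ u(p)=|F(p)|\leq\frac1{2\pi s}\int_{\partial\D_s(p)}|F|+2s\Vert F_{\bar z}\Vert_{L^\infty(\D_s(p))}. $$
We average over $s\in(0,r)$ with the weight $2s/r^2$. By the Cauchy--Schwarz inequality and $\int_\D u^2=2E$,
\begin{equation}\label{eq:cp}
u(p)\leq\frac{\sqrt E}{r}+4\alpha^{3/2}r\sup_{\D_r(p)}u^2.
\end{equation}
Let $M=\max_{\overline\D}(1-|z|)u$ and assume by contradiction that $M>4\sqrt E$. We choose $p\in\D_+\cup\Gamma$ where the maximum is attained, and $r=2\sqrt E/u(p)$. Then $0<r<\frac{1-|p|}2$, so that $u\leq2u(p)$ in $\D_r(p)$. Now \eqref{eq:cp} gives
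$$ u(p)\leq\tfrac12u(p)+32\,\alpha^{3/2}\sqrt E\,u(p), $$
which contradicts $E<2^{-12}\alpha^{-3}$.
\end{proof}

\end{document}
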